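\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\muhat}{\widehat\mu}
\newcommand{\dg}{^\circ}

\title{Borsuk's conjecture holds in hyperbolic three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

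\begin{document}
\maketitle

\begin{abstract}
We prove that every bounded set of positive diameter in the hyperbolic space
$\Hy^3$ can be divided into four parts of smaller diameter. The same is true
for every compact subset of an open hemisphere of the three-dimensional
sphere. In particular, four parts suffice for all spherical sets of diameter
less than $\arccos(-1/4)$, and this threshold is sharp. In higher dimensions
we show that the Borsuk number of $\Hy^n$ satisfies
\[
 b(\Hy^n)\le1+2^{n-1}\left(\tfrac{39}{64}\right)^{\lfloor(n-1)/8\rfloor}
 \qquad\text{and}\qquad
 b(\Hy^n)\le\bigl(\sqrt{3/2}+o(1)\bigr)^n .
\]

The proofs rest on a comparison of angles at the centre of the smallest
enclosing ball. It turns the question into a problem on the sphere of
directions that involves neither the curvature nor the diameter. In dimension
three this problem is solved by two explicit partitions of $S^2$. No computer
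verification is needed.
\end{abstract}

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 52C17; Secondary 52A55, 51M10.

\noindent\textbf{Keywords.} Borsuk's problem, hyperbolic space, spherical
space, contact points, partition of the sphere.

\section{Introduction}\label{sec:intro}

Let $M$ be a metric space. The \emph{Borsuk number} $b(X)$ of a bounded set
$X\subset M$ with at least two points is the smallest size of a partition of
$X$ into sets of diameter less than $\diam X$. We write $b(M)$ for the
supremum of these numbers. We consider the hyperbolic space $\Hy^n$ of
curvature $-1$, the Euclidean space $\R^n$, and the spherical space $\Sp^n$ of
curvature $1$. In these spaces it is enough to treat compact sets, because a
set and its closure have the same diameter.

\subsection{Background}

Borsuk~\cite{Borsuk} asked in 1933 whether $b(\R^n)=n+1$. Dimension three is
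the highest in which this is known to be true. It was settled by
Perkal (1947)~\cite{Perkal} and Eggleston (1955)~\cite{Eggleston}, and
Gr\"unbaum~\cite{Grunbaum} and Heppes~\cite{Heppes} gave short proofs in 1957.
The first counterexamples, in high dimensions, are due to Kahn and
Kalai (1993)~\cite{KahnKalai}. A preprint of OpenAI (2026)~\cite{OpenAI} gives
one in dimension nine.

As for upper bounds, Lassak (1982)~\cite{Lassak} proved
$b(\R^n)\le2^{n-1}+1$. Schramm (1988)~\cite{Schramm} and Bourgain and
Lindenstrauss (1991)~\cite{BL} proved $b(\R^n)\le(\sqrt{3/2}+o(1))^n$. In 2026
Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR} used contact points of the
smallest enclosing ball to prove $b(\R^4)\le7$.
Tolmachev~\cite{Tolmachev} then improved Lassak's estimate for every $n\ge4$,
obtaining in particular $b(\R^4)\le6$ and $b(\R^5)\le12$.

Outside Euclidean geometry the problem has mostly been studied in normed
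spaces; see~\cite{WXZ}. There eight parts suffice in dimension three, by a
theorem of Aiger, Har-Peled and \v Zu\v zi\'c~\cite{AHZ}. For spaces of constant
curvature, Jung's theorem was established by Dekster~\cite{Dekster}. The result
closest to ours is due to Kupavskii~\cite{Kupavskii}: a \emph{finite} subset of
$\Sp^3$ of diameter less than $\pi/2$ has Borsuk number at most four. A result
for finite sets does not extend to compact sets by approximation, since the
strict inequality for the diameters may be lost in the limit.

To our knowledge, Borsuk's question for $\Hy^3$ has remained open. The proofs
in~\cite{Grunbaum,Heppes} dissect one fixed polytope, bounded by pairs of
parallel planes and then truncated, and reduce the diameter by a fixed factor.
In $\Hy^3$ there are no similarities, so every value of the diameter is a
separate problem. Moreover, no fixed factor can be gained
(Remark~\ref{rem:uniform}).

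\subsection{Main results}

\begin{mainthm}[hyperbolic three-space]\label{thm:H3}
$b(\Hy^3)=4$.
\end{mainthm}

\begin{mainthm}[spherical three-space]\label{thm:S3}
Let $X\subset\Sp^3$ be a compact set with at least two points. If $X$ lies in
an open hemisphere, then $b(X)\le4$. In particular, $b(X)\le4$ whenever
$\diam X<\arccos(-1/4)$, while there is a set of diameter $\arccos(-1/4)$ with
Borsuk number five.
\end{mainthm}

\begin{mainthm}[explicit bounds]\label{thm:explicit}
For every $n\ge2$,
\[
 b(\Hy^n)\le1+2^{n-1}\left(\tfrac{39}{64}\right)^{\lfloor(n-1)/8\rfloor}.
\]
Moreover, $b(\Hy^6)\le31$, $b(\Hy^7)\le45$ and $b(\Hy^8)\le89$.
\end{mainthm}

Let $g(n)$ be the least number of closed balls of diameter one that suffice to
cover any subset of $\R^n$ of diameter at most one.

\begin{mainthm}[large dimensions]\label{thm:large}
For every $n\ge2$ we have $b(\Hy^n)\le2n^2(n+1)\,g(n)$. Consequently
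$b(\Hy^n)\le(\sqrt{3/2}+o(1))^n$.
\end{mainthm}

The bounds of Theorems~\ref{thm:explicit} and~\ref{thm:large} hold equally for
compact subsets of an open hemisphere of $\Sp^n$. Table~\ref{tab:bounds}
compares our results with the Euclidean bounds quoted above. In dimensions four
and five we do not reach the Euclidean values, whose proofs
in~\cite{Tolmachev} are computer-assisted.

\begin{table}[ht]
\centering
\caption{Upper bounds in small dimensions. The Euclidean entries for $n\ge4$
are from~\cite{Tolmachev}. The entries for $n=2,3$ are exact.}
\label{tab:bounds}
\medskip
\begin{tabular}{@{}lrrrrrrrr@{}}
\toprule
$n$&2&3&4&5&6&7&8&9\\\midrule
$b(\R^n)$&3&4&6&12&31&45&89&157\\
$b(\Hy^n)$, this paper&3&4&9&17&31&45&89&157\\\bottomrule
\end{tabular}
\end{table}

\subsection{Methods}

Let $o$ be the centre of a smallest ball containing $X$. If $x,y\in X$ realize
the diameter, then no two points chosen among $x$, $y$ and the contact points
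of the ball subtend a larger angle at $o$ than $x$ and $y$ do
(Lemma~\ref{lem:compare}). This follows from two monotonicity properties of
the law of cosines, which hold in all three geometries. It therefore suffices
to partition the sphere of directions at $o$ so that no part contains such a
pair.

In dimension three there are two cases. If two contact directions are far
apart, the regular tetrahedral partition of $S^2$ works. Otherwise we find
three contact directions that are roughly equally spaced on a circle close to
the equator, and we use a polar cap and three sectors. The passage from a
contact simplex to its nearest facet is taken from~\cite{ABPR}. The
approximation of the resulting triangle by three equally spaced directions is
taken from the work of Zhang and Wu~\cite{ZhangWu} on the illumination of
Euclidean bodies of constant width.

For Theorem~\ref{thm:explicit} we use Lassak's partition into a cap and cones,
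together with the spherical coverings of~\cite{Tolmachev}. For
Theorem~\ref{thm:large} we cut $X$ into thin shells around $o$ and apply the
theorem of Bourgain and Lindenstrauss to the directions of each shell.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects the facts we need about the three geometries,
and Section~\ref{sec:reduction} reduces the problem to the sphere of
directions. Theorems~\ref{thm:H3} and~\ref{thm:S3} are proved in
Section~\ref{sec:three}, Theorem~\ref{thm:explicit} in
Section~\ref{sec:explicit}, and Theorem~\ref{thm:large} in
Section~\ref{sec:large}. None of these three sections depends on the other two.
Section~\ref{sec:remarks} discusses uniformity and lower bounds.

\section{Notation and common facts}\label{sec:prelim}

We call a set $X$ \emph{admissible} if it is a compact subset of $\Hy^n$, of
$\R^n$, or of an open hemisphere of $\Sp^n$, where $n\ge2$, and its diameter
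$D$ is positive. The distance is denoted by $d$. Points $x,y\in X$ form a
\emph{diametral pair} if $d(x,y)=D$. By compactness, a closed subset of $X$ has
diameter less than $D$ exactly when it contains no diametral pair.

Fix a closed ball of least radius containing $X$, with centre $o$ and radius
$R>0$. In the spherical case $R<\pi/2$. We identify the tangent space at $o$
with $\R^n$ and write $\ip\cdot\cdot$, $|\cdot|$ and $S^{n-1}$ for its inner
product, norm and unit sphere. For $x\in X$ put $\rho(x)=d(o,x)$. If $x\ne o$,
let $u(x)\in S^{n-1}$ be the direction from $o$ to $x$. The points of $X$ with
$\rho(x)=R$ are the \emph{contact points}. Their directions form a nonempty
compact set $P(X)\subset S^{n-1}$.

Let $\delta=\delta(\rho,\rho',t)$ be the distance between two points at
distances $\rho,\rho'\in[0,R]$ from $o$ whose directions have inner product
$-t$. In the three geometries the law of cosines reads
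\begin{align*}
 \cosh\delta&=\cosh\rho\cosh\rho'+t\sinh\rho\sinh\rho',\\
 \delta^2&=\rho^2+\rho'^2+2t\rho\rho',\\
 \cos\delta&=\cos\rho\cos\rho'-t\sin\rho\sin\rho'.
\end{align*}
These formulas, with $R<\pi/2$ in the last one, show the following.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item If $\rho,\rho'>0$, then $\delta$ is strictly increasing in $t$.
\item If $t\ge0$, then $\delta$ is strictly increasing in each of $\rho$ and
$\rho'$.
\end{enumerate}
Let $\sn\rho$ stand for $\sinh\rho$, $\rho$ or $\sin\rho$, respectively. Then
the three formulas take the common form
\begin{equation}\label{eq:half}
 \sn^2\frac\delta2=\sn^2\frac{\rho-\rho'}2+\frac{1+t}2\,\sn\rho\,\sn\rho'.
\end{equation}

We call a compact set $P\subset S^{n-1}$ \emph{balanced} if $0\in\conv P$, and
we put
\[
 t_0(P)=\max\{-\ip pq:\ p,q\in P\}.
\]
The next two lemmas are the usual ingredients of Jung's theorem.

\begin{lemma}\label{lem:balanced}
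If $X$ is admissible, then $P(X)$ is balanced.
\end{lemma}

\begin{proof}
Otherwise there is a unit vector $w$ with $\ip wp>0$ for all $p\in P(X)$. Let
$o_\eps$ be the point at distance $\eps$ from $o$ in the direction $w$. For a
contact point $x$, the derivative of $d(o_\eps,x)$ at $\eps=0$ equals
$-\ip w{u(x)}<0$. By continuity and compactness, this derivative is negative for
all small $\eps$ and all $x$ in an open neighbourhood $U$ of the set of contact
points. On the compact set $X\setminus U$ we have $\rho<R$. Hence
$\max_{x\in X}d(o_\eps,x)<R$ for small $\eps>0$, contrary to the choice of $R$.
\end{proof}

\begin{lemma}\label{lem:jung}
If $P\subset S^{n-1}$ is balanced, then $t_0(P)\ge1/n$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $0=\sum_i\lambda_ip_i$ is a convex combination of
at most $n+1$ points of $P$. With $t_0=t_0(P)$ we get
\[
 0=\Bigl|\sum_i\lambda_ip_i\Bigr|^2\ge(1+t_0)\sum_i\lambda_i^2-t_0
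 \ge\frac{1+t_0}{n+1}-t_0 .\qedhere
\]
\end{proof}

\section{Reduction to the sphere of directions}\label{sec:reduction}

\begin{definition}\label{def:critical}
Let $P\subset S^{n-1}$ be balanced. For $u,v\in S^{n-1}$ put
\[
 t_P(u,v)=\max\bigl\{-\ip ap:\ a\in P\cup\{u,v\},\ p\in P\bigr\}.
\]
The pair $u,v$ is \emph{critical} for $P$ if $-\ip uv\ge t_P(u,v)$.
\end{definition}

Thus, for a critical pair, the number $t=-\ip uv$ satisfies
\begin{equation}\label{eq:critical}
 t\ge t_0(P)\ge\frac1n,\qquad t\ge-\ip up,\qquad t\ge-\ip vp
 \qquad(p\in P).
\end{equation}

\begin{lemma}[comparison of angles]\label{lem:compare}
Let $X$ be admissible and $P=P(X)$. For all $x,y\in X\setminus\{o\}$,
\begin{equation}\label{eq:compare}
 \delta\bigl(\rho(x),\,\rho(y),\,t_P(u(x),u(y))\bigr)\le D .
\end{equation}
If $x,y$ is a diametral pair, then $x,y\ne o$, and the pair $u(x),u(y)$ is
critical for $P$.
\end{lemma}

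\begin{proof}
Put $t^*=t_P(u(x),u(y))$. By Lemmas~\ref{lem:balanced} and~\ref{lem:jung},
$t^*>0$. The value $-t^*$ is the inner product of the directions of two points
$x^*,y^*\in X$. One of them is a contact point, and the other is $x$, $y$ or a
contact point. We can therefore label them so that $\rho(x^*)\ge\rho(x)$ and
$\rho(y^*)\ge\rho(y)$. By (M2),
\[
 \delta(\rho(x),\rho(y),t^*)\le\delta(\rho(x^*),\rho(y^*),t^*)
 =d(x^*,y^*)\le D .
\]

Next, $D\ge\delta(R,R,t_0(P))>\delta(R,0,t_0(P))=R$, again by (M2). Hence $o$
belongs to no diametral pair. For a diametral pair $x,y$ we have
$\delta(\rho(x),\rho(y),t)=D$ with $t=-\ip{u(x)}{u(y)}$. Comparing this
with~\eqref{eq:compare} and using (M1), we obtain $t\ge t^*$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $X$ be admissible. If $S^{n-1}$ is covered by $k$ closed sets, none of which
contains a critical pair for $P(X)$, then $b(X)\le k$.
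\end{proposition}

\begin{proof}
For each of these sets $C$, consider $\{x\in X:\ x=o\text{ or }u(x)\in C\}$.
The resulting $k$ sets are closed and cover $X$. By Lemma~\ref{lem:compare},
none of them contains a diametral pair.
\end{proof}

\section{Proof of Theorems~\ref{thm:H3} and~\ref{thm:S3}: a cap and three
sectors}\label{sec:three}

Both theorems follow from a statement about the ordinary two-sphere.

\begin{proposition}\label{prop:four}
For every balanced set $P\subset S^2$ there are four closed sets that cover
$S^2$ and contain no critical pair for $P$.
\end{proposition}

We fix $P$ and write $t_0=t_0(P)$. Section~\ref{sec:tetra} deals with the case
$t_0>1/\sqrt3$. In Sections~\ref{sec:triangle}--\ref{sec:cap} we assume that
$t_0\le1/\sqrt3$.

\subsection{The tetrahedral partition}\label{sec:tetra}

The following fact is classical; we include a proof.

\begin{lemma}\label{lem:tetra}
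The sphere $S^2$ can be covered by four closed sets in each of which all inner
products are at least $-1/\sqrt3$.
\end{lemma}

\begin{proof}
Take the Voronoi regions of the directions $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$
and $(-1,-1,1)$. They are congruent, and the cone over the first one is
$\{x:\ x_i+x_j\ge0\text{ for }i\ne j\}$. A vector $x$ in this cone has at most
one negative coordinate. The absolute value of such a coordinate does not
exceed either of the other two, so it is at most $|x|/\sqrt3$.

Let $x,y$ lie in the cone. If at most one product $x_iy_i$ is negative, then
$\ip xy\ge-|x||y|/\sqrt3$. Otherwise, after scaling and permuting coordinates,
$x=(-1,c,x_3)$ and $y=(e,-1,y_3)$ with $c,e,x_3,y_3\ge1$. Then
$-\ip xy\le c+e-1$, and it is enough to prove that
\[
 3(c+e-1)^2\le(c^2+2)(e^2+2).
\]
By symmetry we may assume $e\le c$. If $e>5$, the left-hand side is at most
$12c^2$ and the right-hand side exceeds $27c^2$. If $e\le5$, the
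Cauchy--Schwarz inequality bounds the left-hand side by
$(c^2+2)\bigl(3+\frac32(e-1)^2\bigr)$, and
\[
 3+\tfrac32(e-1)^2=e^2+2+\tfrac12(e-1)(e-5)\le e^2+2 .\qedhere
\]
\end{proof}

\subsection{The contact triangle and the four parts}\label{sec:triangle}

The choice made in the next lemma is that of~\cite[Lemma~3]{ABPR}; see
also~\cite[Section~2]{ZhangWu}.

\begin{lemma}\label{lem:triangle}
There are a unit vector $e$, a number $\eta\in[0,1/3]$ and distinct points
$p_1,p_2,p_3\in P$ such that $\ip{p_i}e=\eta$ for all $i$ and
$\eta e\in\conv\{p_1,p_2,p_3\}$.
\end{lemma}

\begin{proof}
Take a smallest subset of $P$ whose convex hull $\Sigma$ contains $0$. Then
$\Sigma$ is a simplex with $0$ in its relative interior. It is not a segment,
since $t_0<1$. If it is a triangle, take $\eta=0$ and let $e$ be normal to its
plane.

Suppose that $\Sigma$ is a tetrahedron. Let $\eta$ be the least distance from
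$0$ to the plane of a facet, and let $e$ be the outer unit normal of such a
facet. The ball of radius $\eta$ about $0$ lies in $\Sigma$, so $\eta e$ lies in
this facet. It remains to bound $\eta$. Some vertex $p$ has weight
$\lambda\le1/4$ in the barycentric representation of $0$. If the plane of the
opposite facet has outer unit normal $e'$ and distance $\eta'$ from $0$, then
$0=(1-\lambda)\eta'+\lambda\ip p{e'}$. Hence
$\eta\le\eta'\le\lambda/(1-\lambda)\le1/3$.
\end{proof}

Take $e$ as the north pole. We write a point $v\in S^2$ as
$(s_v\cos\varphi,s_v\sin\varphi,z_v)$, where $s_v=\sqrt{1-z_v^2}$, and call
$\varphi$ its \emph{longitude}. Put $r=\sqrt{1-\eta^2}$, so that $r^2\ge8/9$.

We call the longitudes of $-p_1,-p_2,-p_3$ the \emph{marks}. They divide the
circle of longitudes into three arcs, the \emph{gaps}. No gap exceeds $180\dg$,
because the polar axis meets the triangle $p_1p_2p_3$. Let $\gamma\ge120\dg$ be
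the length of the largest gap. Two of the points $p_i$ have inner product
$\eta^2+r^2\cos\gamma$, and therefore
\begin{equation}\label{eq:t0}
 t_0\ge-\eta^2-r^2\cos\gamma\ge\frac{1-3\eta^2}2\ge\frac13 .
\end{equation}
The first of these inequalities also gives
\begin{equation}\label{eq:gamma}
 -\cos\gamma\le\frac{t_0+\eta^2}{1-\eta^2}\le\frac{9t_0+1}8 .
\end{equation}
Since $t_0\le1/\sqrt3$, the right-hand side is less than $0.775$, whereas
$\cos39\dg>0.777$. Thus $\gamma<141\dg$.

The second largest gap is at least $(360\dg-\gamma)/2>109\dg$. So the two
largest gaps both differ from $120\dg$ by less than $21\dg$. As
in~\cite[Lemma~4.2]{ZhangWu}, we measure longitude from their common endpoint.
Then
\begin{equation}\label{eq:marks}
 \text{each of the longitudes $0\dg$, $120\dg$, $240\dg$ is within $21\dg$ of
 a mark.}
\end{equation}

Put
\[
 h=\frac{12}{25},\qquad \sigma=\sqrt{1-h^2}=\frac{\sqrt{481}}{25},
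\]
and define a cap and three sectors:
\[
 C_0=\{v:\ z_v\le-h\},\qquad
 C_j=\{v:\ z_v\ge-h,\ 120\dg(j-1)\le\varphi\le120\dg j\}\quad(j=1,2,3).
\]
Each sector includes the north pole. These four sets are closed and cover $S^2$.

We shall use~\eqref{eq:critical} in the following form. Let $u,v$ be a critical
pair and $t=-\ip uv$. If the longitude of $v$ is within $\psi\le180\dg$ of the
mark of $-p_i$, then
\begin{equation}\label{eq:basic}
 t\ge-\ip v{p_i}\ge r s_v\cos\psi-\eta z_v .
\end{equation}
The same holds with $u$ in place of $v$. Also $t\ge t_0\ge1/3$
by~\eqref{eq:t0}.

\subsection{The sectors}\label{sec:sectors}

\begin{lemma}\label{lem:sector}
None of the sets $C_1,C_2,C_3$ contains a critical pair.
\end{lemma}

\begin{proof}
Suppose that $u,v\in C_j$ is a critical pair, labelled so that $z_v\le z_u$.
Let $\Delta\in[0\dg,120\dg]$ be the difference of their longitudes, with
$\Delta=0$ if one of the points is the pole. Then
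\begin{equation}\label{eq:t-sector}
 t=-s_us_v\cos\Delta-z_uz_v .
\end{equation}

\emph{Case 1: $\Delta\le90\dg$.} Here $0<t\le-z_uz_v$. Hence $z_v=-k$, where
$t\le k\le h$. The longitude of $v$ is within $\gamma/2$ of a mark.
By~\eqref{eq:t0} and $t_0\le t\le h$,
\[
 r^2\cos^2\frac\gamma2=\frac{r^2+r^2\cos\gamma}2\ge\frac{1-h}2-\eta^2
 =0.26-\eta^2,\qquad
 \eta^2\ge\frac{1-2h}3=\frac1{75}.
\]
In particular, $\eta\in[1/10,1/3]$. Now~\eqref{eq:basic} gives
$k\ge t\ge s_v\sqrt{0.26-\eta^2}+\eta k$. Since $s_v/k\ge\sigma/h>1.82$, it
follows that
\[
 1\ge\eta+1.82\sqrt{0.26-\eta^2}.
\]
The right-hand side is concave in $\eta$. It equals $1.01$ at $\eta=1/10$ and
exceeds $1.03$ at $\eta=1/3$. This is a contradiction.

\emph{Case 2: $\Delta=90\dg+\omega$ with $0<\omega\le30\dg$.} The longitude of
$v$ is within $30\dg-\omega$ of one of the two meridians that bound $C_j$.
By~\eqref{eq:marks}, it is within $\psi=51\dg-\omega$ of a mark. We have
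\[
 \cos\psi=\sin(39\dg+\omega)\ge0.62\cos\omega+0.77\sin\omega .
\]
Squaring and using $\cos\omega\ge\sin\omega$, we find
\[
 r^2\cos^2\psi\ge\tfrac89\bigl(0.3844\cos^2\omega+1.5477\sin^2\omega\bigr)
 \ge0.34+\sin^2\omega .
\]
Therefore~\eqref{eq:basic} yields
\begin{equation}\label{eq:case2}
 t\ge s_v\sqrt{0.34+\sin^2\omega}-\eta z_v .
\end{equation}

Suppose that $z_v\le0$. Then $t^2\ge s_v^2(0.34+\sin^2\omega)$
by~\eqref{eq:case2}. On the other hand, the Cauchy--Schwarz inequality applied
to~\eqref{eq:t-sector} gives
\[
 t^2\le s_v^2\sin^2\omega+z_v^2\le s_v^2\Bigl(\sin^2\omega+\frac{h^2}{\sigma^2}\Bigr).
\]
These bounds are incompatible, because $s_v>0$ and $h^2/\sigma^2=144/481<0.3$.

Suppose that $z_v>0$. Then $z_u\ge z_v$ and $s_u\le s_v$,
so~\eqref{eq:t-sector} gives
\[
 \frac13\le t\le s_v^2\sin\omega-z_v^2\le\frac{1-3z_v^2}2 .
\]
Hence $\sin\omega\ge1/3$, $z_v\le1/3$ and $t\le1/2$. But then~\eqref{eq:case2}
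gives
\[
 t\ge\sqrt{\tfrac89\bigl(0.34+\tfrac19\bigr)}-\tfrac19>0.63-\tfrac19>\tfrac12,
\]
a contradiction.
\end{proof}

\subsection{The cap}\label{sec:cap}

\begin{lemma}\label{lem:cap}
The set $C_0$ contains no critical pair.
\end{lemma}

\begin{proof}
Suppose that $u,v\in C_0$ is a critical pair. Write $z_u=-k$ and $z_v=-k'$, so
that $k,k'\ge h$ and $s_u,s_v\le\sigma$. Since $t>0$, neither point is the south
pole. Let $180\dg-\theta$ be the angular distance between their longitudes.
Then $t=s_us_v\cos\theta-kk'$, and hence $0\le\theta<90\dg$. Put
\[
 \tau=\sigma^2\cos\theta-h^2,\qquad T=\sigma^2-h^2=\frac{337}{625}.
\]
We have $1/3\le t_0\le t\le\tau\le T$. Define acute angles $\alpha$ and $\beta$
by
\[
 \sin\alpha=a:=\frac{9\tau+1}8,\qquad \sin\beta=c:=\frac\tau\sigma .
\]

\emph{Step 1: every gap is at least $180\dg-2\alpha$.} By~\eqref{eq:gamma},
$-\cos\gamma\le a$, so every gap is at most $90\dg+\alpha$. The claim follows
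because the three gaps add up to $360\dg$.

\emph{Step 2: the longitudes of $u$ and $v$ are at least $90\dg-\beta$ away from
every mark.} Let $\psi$ be the distance from the longitude of $u$ to a mark.
By~\eqref{eq:basic},
\[
 r\cos\psi\le\frac{t-\eta k}{s_u}
 =s_v\cos\theta-(k'+\eta)\frac k{s_u}
 \le\sigma\cos\theta-(h+\eta)\frac h\sigma
 =\frac{\tau-\eta h}\sigma .
\]
Since $\tau(1-r)\le1-r^2=\eta^2\le\eta h$, the last expression is at most
$r\tau/\sigma$. Thus $\cos\psi\le\sin\beta$. The argument for $v$ is the same.

\emph{Step 3: an inequality for $\tau$.} The longitudes of $u$ and $v$ cut the
circle into two arcs, of lengths $180\dg\pm\theta$. One of these arcs contains
two marks, and hence a whole gap. By Steps~1 and~2,
\[
 180\dg+\theta\ge(180\dg-2\alpha)+2(90\dg-\beta),
\]
that is, $\alpha+\beta\ge90\dg-\theta/2$. Put $w=\sin(\theta/2)$. Then
$\cos(\alpha+\beta)\le w$, which means that
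$\sqrt{(1-a^2)(1-c^2)}\le w+ac$. We square this and use
$2acw\le\frac13a^2c^2+3w^2$ to get
\[
 1\le a^2+c^2+w^2+2acw\le a^2+c^2+\tfrac13a^2c^2+4w^2=:F(\tau).
\]

\emph{Step 4: $F(\tau)<1$.} We have
$4w^2=2(1-\cos\theta)=2(T-\tau)/\sigma^2$. So $F$ is a polynomial in $\tau$
whose coefficients of degree at least two are nonnegative. It is therefore
convex on $[1/3,T]$, and it suffices to evaluate it at the endpoints. Rounding
each of the four terms upwards, we obtain
\[
 F(1/3)\le0.25+0.145+0.013+0.536=0.944,\qquad
 F(T)\le0.536+0.378+0.068+0=0.982 .
\]
This contradicts Step~3.
\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
If $t_0>1/\sqrt3$, then every critical pair has inner product less than
$-1/\sqrt3$, and we use the sets of Lemma~\ref{lem:tetra}. If $t_0\le1/\sqrt3$,
we use $C_0,\dots,C_3$ and apply Lemmas~\ref{lem:sector} and~\ref{lem:cap}.
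\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:H3} and~\ref{thm:S3}]
By Lemma~\ref{lem:balanced} and Propositions~\ref{prop:reduction}
and~\ref{prop:four}, every admissible set in dimension three has Borsuk number
at most four. The vertex set of a regular tetrahedron in $\Hy^3$ needs four
parts. This proves Theorem~\ref{thm:H3} and the first assertion of
Theorem~\ref{thm:S3}.

Now regard $\Sp^3$ as the unit sphere of $\R^4$. By Lemma~\ref{lem:jung} with
$n=4$, a compact set of diameter less than $\arccos(-1/4)$ is not balanced, so
it lies in an open hemisphere. Finally, the five vertices of a regular simplex
inscribed in $\Sp^3$ have pairwise distances $\arccos(-1/4)$ and need five
parts.
\end{proof}

Compact subsets of $\R^3$ are admissible too, so the same argument also proves
the theorem of Perkal and Eggleston.

\section{Proof of Theorem~\ref{thm:explicit}: one contact
direction}\label{sec:explicit}

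We use the notation of~\cite{Tolmachev}. For $0\le\mu<1$, the number $K(m,\mu)$
is the smallest size of a covering of $S^{m-1}$ by closed sets within which all
inner products are at least $-\mu$. Put
\[
 h_n=\sqrt{\frac{n-1}{2n}},\qquad \muhat_n=\frac{1-h_n}{(n+1)h_n}.
\]
For Euclidean sets, the following statement
is~\cite[Proposition~3.3]{Tolmachev}, which refines the argument of
Lassak~\cite{Lassak}. It turns out to hold in all three geometries with the same
threshold $\muhat_n$.

\begin{proposition}\label{prop:lassak}
If $X$ is an admissible set in dimension $n$ and $0\le\mu<\muhat_n$, then
$b(X)\le1+K(n-1,\mu)$.
\end{proposition}

\begin{proof}
Since $(1-h_n^2)(n^2-1)=(n+1)^2h_n^2$, the right-hand side of
\begin{equation}\label{eq:mu}
 \mu<\frac1{\sqrt{n^2-1}}\sqrt{\frac{1-H}{1+H}}
\end{equation}
equals $\muhat_n$ when $H=h_n$. We may therefore fix $H\in(h_n,1)$ for
which~\eqref{eq:mu} holds. As $H>1/2$ and $n\ge2$, this implies
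\begin{equation}\label{eq:mu2}
 \mu<\frac1{\sqrt{3(n^2-1)}}\le\frac2{3n}.
\end{equation}

Choose coordinates in which $P(X)$ contains the north pole $(0,\dots,0,1)$, and
write $u=(u',z_u)$ for $u\in S^{n-1}$. By~\eqref{eq:critical}, every critical
pair satisfies
\[
 t\ge1/n,\qquad z_u\ge-t,\qquad z_v\ge-t .
\]
The cap $\{u:\ z_u\ge H\}$ contains no critical pair, since its inner products
are at least $2H^2-1>-1/n$.

Take a covering of $S^{n-2}$ by $K(n-1,\mu)$ closed sets as in the definition.
For each member $E$ of it, consider the closed set
\[
 \{u\in S^{n-1}:\ z_u\le H,\ u'\text{ is a nonnegative multiple of a point of }E\}.
\]
These sets and the cap cover $S^{n-1}$. Suppose that one of them contains a
critical pair $u,v$. Then
\begin{equation}\label{eq:cone}
 t\le\mu\sqrt{1-z_u^2}\sqrt{1-z_v^2}-z_uz_v .
\end{equation}
If $-z_uz_v\le t/3$, then $t\le3\mu/2<1/n$ by~\eqref{eq:mu2}, which is
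impossible. So $z_u$ and $z_v$ have opposite signs, say $z_u=a$ and $z_v=-k$,
where $0<k\le t$ and $1/3<a\le H$.

The right-hand side of~\eqref{eq:cone} equals $\Phi(k)$, where
$\Phi(\xi)=\mu\sqrt{1-a^2}\sqrt{1-\xi^2}+a\xi$. On $[0,1/n]$ we have
$\Phi'\ge a-\mu>0$, because $\mu<1/3$. Hence $\kappa=\max\{k,1/n\}$ satisfies
$\kappa\le t\le\Phi(k)\le\Phi(\kappa)$, that is,
\[
 \kappa(1-a)\le\mu\sqrt{1-a^2}\sqrt{1-\kappa^2}.
\]
This forces $\kappa<1$ and
\[
 \mu\ge\frac\kappa{\sqrt{1-\kappa^2}}\sqrt{\frac{1-a}{1+a}}
 \ge\frac1{\sqrt{n^2-1}}\sqrt{\frac{1-H}{1+H}},
\]
contrary to~\eqref{eq:mu}. Proposition~\ref{prop:reduction} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Clearly $K(1,\mu)=2$. Tolmachev~\cite[Lemma~3.2 and Sections~5,~6]{Tolmachev}
proved that $K(l+m,\mu)\le K(l,\mu)K(m,\mu)$ and that
\[
 K(5,3/40)\le30,\qquad K(6,1/19)\le44,\qquad K(8,0)\le156 .
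\]
For $q=\lfloor(n-1)/8\rfloor$ it follows that
$K(n-1,0)\le156^q\,2^{n-1-8q}=2^{n-1}(39/64)^q$. So
Proposition~\ref{prop:lassak} with $\mu=0$ gives the general bound. The bounds
for $n=6,7,8$ follow from the same proposition, because
$K(7,1/19)\le2\cdot44$ and
\[
 \muhat_6>0.078>\tfrac3{40},\qquad \muhat_7>\muhat_8>0.056>\tfrac1{19}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:large}: thin shells}\label{sec:large}

\begin{lemma}\label{lem:ball}
For $n\ge2$, the unit ball of $\R^n$ can be covered by $n+1$ closed balls of
radius $\sqrt{1-1/n^2}$.
\end{lemma}

\begin{proof}
A regular simplex inscribed in $S^{n-1}$ has inradius $1/n$. So for every $y$
with $|y|\le1$ it has a vertex $q$ with $\ip yq\ge|y|/n$. Then
$|y-q/n|^2\le|y|^2-2|y|/n^2+1/n^2$. This convex function of $|y|\in[0,1]$ is at
most $1-1/n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $X$ be admissible, and put $m(x)=\sn\rho(x)/\sn(D/2)$ for $x\in X$. Suppose
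that the directions $u,v$ of two points $x,y\in X\setminus\{o\}$ satisfy
$\ip uv\le0$. By (M2) and~\eqref{eq:half} with $\rho=\rho'$,
\begin{equation}\label{eq:shell}
 \min\{m(x),m(y)\}\,\frac{|u-v|}2\le\frac{\sn(d(x,y)/2)}{\sn(D/2)}
 \le\max\{m(x),m(y)\}\,\frac{|u-v|}2 .
\end{equation}
By Lemma~\ref{lem:compare}, this applies to every diametral pair. By
Lemmas~\ref{lem:balanced} and~\ref{lem:jung}, it also applies to some pair of
contact points. For that pair $|u-v|\ge\sqrt2$, and so $m\le\sqrt2$ on $X$.

Let $\lambda=\exp(1/(3n^2))$. Since $\lambda^{2n^2-2}>\sqrt2$, the closed sets
\[
 X_0=\{m\le\lambda^{-1}\},\qquad
 X_j=\{\lambda^{j-2}\le m\le\lambda^{j-1}\}\quad(1\le j\le2n^2-1)
\]
cover $X$. The set $X_0$ contains no diametral pair, by the second inequality
in~\eqref{eq:shell}.

Let $X_j$ with $j\ge1$ be nonempty, and put $L=2\lambda^{2-j}$, so that
$L\ge\sqrt2$. The set of directions $u(X_j)\subset\R^n$ has Euclidean diameter
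at most $L$. Indeed, for two directions with nonpositive inner product this is
the first inequality in~\eqref{eq:shell}, and any other two directions are less
than $\sqrt2$ apart. By the definition of $g(n)$ and Lemma~\ref{lem:ball},
$u(X_j)$ is covered by $(n+1)g(n)$ closed balls of diameter
$L\sqrt{1-1/n^2}<L/\lambda$.

By the second inequality in~\eqref{eq:shell}, the directions of a diametral pair
in $X_j$ are at least $L/\lambda$ apart. Hence the preimages of these balls in
$X_j$ are closed sets without diametral pairs. Altogether,
\[
 b(X)\le1+(2n^2-1)(n+1)g(n)\le2n^2(n+1)g(n).
\]
The second assertion follows from the theorem of Bourgain and
Lindenstrauss~\cite{BL} that $g(n)\le(\sqrt{3/2}+o(1))^n$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}[no uniform factor]\label{rem:uniform}
There is no constant $c<1$ such that every set of diameter $D$ in $\Hy^3$ has a
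partition into four parts of diameter at most $cD$. To see this, fix five rays
from a point and take on each of them the point at distance $\rho$ from the
origin. By~\eqref{eq:half}, all ten distances between these points equal
$2\rho-O(1)$ as $\rho\to\infty$, and two of the points belong to the same part.
\end{remark}

\paragraph{Lower bounds.} On a geodesic sphere of $\Hy^n$, the distance between
two points is an increasing function of the Euclidean distance between their
directions. Every set on a Euclidean sphere in $\R^n$ therefore has a
counterpart in $\Hy^n$ with the same Borsuk number. The rank-one orthogonal
projectors on $\R^4$ lie on a sphere in a nine-dimensional affine space, and
by~\cite{OpenAI} they cannot be covered by ten sets of smaller diameter. Hence
$b(\Hy^9)\ge11$.

\paragraph{Small dimensions.} Theorems~\ref{thm:H3} and~\ref{thm:explicit} show
that $b(\Hy^n)=n+1$ for $n=2$ and $n=3$. We do not know whether this equality
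holds for any $n$ between $4$ and $8$, nor whether $b(\Hy^n)$ and $b(\R^n)$ are
ever different.

\end{document}
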